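\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\h}{\mathfrak h}
\newcommand{\V}{\mathfrak V}
\newcommand{\db}[1]{D^b(#1)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\add}{add}

\begin{document}

\begin{center}
{\LARGE Braid group symmetries of crepant resolutions\\[4pt] with dissident points}

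\vspace{0.2in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\vspace{0.15in}

{\small\begin{center}{\sc abstract}\end{center}
{\leftskip=30pt \rightskip=30pt
Let $X\to Y$ be a crepant resolution of a variety of any dimension with compound
du Val singularities. We determine the group of all derived autoequivalences of
$X$ over $Y$ which fix the structure sheaf: it is a limit of braid groups of
hyperplane arrangements attached to the points of $Y$. This group maps onto the
Artin group of the gauge algebra, whatever the monodromy and the dissident locus.
The map is an isomorphism for uniform singularities, but in general it does not
split. When $X$ is Calabi--Yau, the whole group acts by families of equivalences
over the universal deformation, covering a Weyl group action on the base.
\par}}

\section*{Introduction}

A curve of du Val singularities on a Calabi--Yau threefold gives rise in string
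theory to a non-abelian gauge algebra \cite{kmp}, \cite{akm}. Its Dynkin diagram
$\Delta$ is the diagram of the transverse singularity, folded by monodromy.
Szendr\H oi \cite[Theorem 4.2]{sz1}, \cite{sz2} found a counterpart of this
symmetry in algebraic geometry: the braid group $B_\Delta$ acts on the derived
category of the resolution, and the action deforms compatibly with an action of
the Weyl group on the deformation space. His theorem assumes that the
singularities are uniform along the curve, that the diagram is not $A_{2m}$ with
nontrivial monodromy, and that the threefold has good deformation theory. He
points out that dissident points produce flops and many further equivalences, and
leaves open what the statement should then be.

This paper gives such a statement in every dimension. Let $f\colon X\to Y$ be a
projective crepant resolution of a variety with compound du Val singularities. For
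threefolds the condition says only that no divisor is contracted to a point
\cite{reid}. The singular locus may be reducible and singular, its type may jump,
and the monodromy is arbitrary. Szendr\H oi's functors have kernels supported on
$X\times_YX$ and fix $\O_X$. Let $G(X/Y)$ be the group of \emph{all}
Fourier--Mukai autoequivalences with these two properties.

Theorem~\ref{main} identifies $G(X/Y)$ with a group $B(X/Y)$ defined in terms of
hyperplane arrangements, and shows that restriction to codimension two gives a
surjection
\[ B(X/Y)\longrightarrow B_\Delta. \]
For uniform singularities this is an isomorphism. So in Szendr\H oi's setting the
braid group is the full symmetry group, and the same holds for $A_{2m}$ with
monodromy, where $\Delta=C_m$ as he predicted. With dissident points the larger
group cannot be avoided: in Example~\ref{nonsplit} the diagram is $A_2$, but
$G(X/Y)$ has no subgroup isomorphic to $B_{A_2}$. Theorem~\ref{deform} extends the
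action over the universal deformation of a Calabi--Yau manifold, with no
assumption on how the exceptional divisors deform.

Braid group actions on derived categories go back to Seidel and Thomas \cite{st},
and the functor attached to one ruled divisor to Horja \cite{horja}. Faithfulness
for $ADE$ surfaces is due to Brav and Thomas \cite{bt}; Bezrukavnikov and Riche
\cite{br} treat Springer resolutions. Van den Bergh \cite{vdb} and Donovan and
Wemyss \cite{dw2} construct individual equivalences for contractions with
one-dimensional fibres in higher dimensions. The closest work concerns threefold
flops. Donovan and Wemyss \cite{dw1} obtain an action of the fundamental group of
an arrangement complement, Hirano and Wemyss \cite{hiw} prove it faithful over a
complete local base, and Hara and Wemyss \cite{haw} classify the t-structures on
the null category, both there and for surfaces. Iyama and Wemyss \cite{iw} develop
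the chamber theory for local compound du Val threefolds, not necessarily isolated;
see also Tomonaga \cite{tom} on tilting bundles in relative dimension one. Our
local arguments follow the strategy of these papers and of silting theory
\cite{ai}, \cite{am}. The new result is the determination of the global group, in
all dimensions and with divisors and flops present together, along with its action
in families. For threefolds, Weyl groups in deformation theory are studied in
\cite{wilson}, \cite{markman} and \cite{lutz}.

Sections~\ref{sec:groups} and~\ref{sec:equiv} collect what is needed about braid
groups and relative equivalences. Sections~\ref{sec:wall} and~\ref{sec:local}
solve the problem over a local base. The main theorem is proved in
Section~\ref{sec:global} and extended to families in Section~\ref{sec:cy}.
Section~\ref{sec:more} records what is not covered.

\section{Arrangements and braid groups}\label{sec:groups}

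Let $\A$ be a finite set of linear hyperplanes in a real vector space $N$, and let
$N^\circ\subset N\otimes\C$ be the complement of their complexifications. A
\emph{path} from a chamber $C$ to a chamber $C'$ means a homotopy class of paths
in $N^\circ$ starting in $C$ and ending in $C'$. The \emph{direct path} is the
class of
\[ \theta\longmapsto \tfrac12(\omega+\omega')+\tfrac12e^{i\theta}(\omega-\omega'),
\qquad 0\le\theta\le\pi,\quad \omega\in C,\ \omega'\in C'. \]
A \emph{gallery} is a sequence of successively adjacent chambers. It is
\emph{minimal} if it crosses no hyperplane twice. Composing direct paths turns a
gallery into a path.

We use two standard facts \cite{deligne}, \cite{salvetti}. A minimal gallery gives
the direct path between its ends. The groupoid of paths is generated by the direct
paths between adjacent chambers, subject only to the \emph{polygon relations}: for
each codimension two face of a chamber $C$, the two minimal galleries from $C$ to
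the opposite chamber around that face are equal.

A linear map which sends every chamber into a chamber of a second arrangement
pulls the hyperplanes of that arrangement back to hyperplanes of $\A$. It
therefore sends paths to paths, and direct paths to direct paths.

Suppose a group $W$ acts linearly on $N$, preserves $\A$, and acts freely on
chambers. Fix a chamber $C$. The \emph{braid group} $B(\A,W)$ consists of the paths
from $C$ to the chambers $wC$. If $\gamma$ ends at $wC$, the product
$\gamma\gamma'$ is $\gamma$ followed by $w\gamma'$. For a Dynkin diagram $\Gamma$,
with Weyl group $W_\Gamma$ acting on the real root space $\h_\Gamma$, this is the
Artin group $B_\Gamma$.

Let $A$ be a group of automorphisms of an $ADE$ diagram $\Gamma$. The fixed
subgroup $W_\Gamma^A$ acts faithfully on $\h_\Gamma^A$. It is a Coxeter group with
one generator for each orbit of nodes, namely the longest element $r$ of the
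corresponding parabolic subgroup. By \cite[Corollary 4.4]{michel}, $B_\Gamma^A$ is
the associated Artin group, with generators the direct paths from $C$ to $rC$. The
diagram of these groups is the \emph{folded diagram}. For nontrivial $A$ it is
$C_m$ for $A_{2m-1}$ and $A_{2m}$, it is $F_4$ for $E_6$, and it is $B_{m-1}$ for
$D_m$, except that triality gives $G_2$. (The groups do not distinguish $B_m$ from
$C_m$.)

\section{Equivalences over a base}\label{sec:equiv}

A complex variety $Y$ of dimension $n$ is \emph{compound du Val}, or cDV, if it
admits locally a flat morphism to $\mathbb A^{n-2}$ whose geometric fibres have at
worst du Val singularities. Such a variety is Gorenstein and canonical.

A \emph{model} of $Y$ is a proper birational crepant morphism $X'\to Y$ from a
regular algebraic space, projective \'etale locally on $Y$. There is at most one
isomorphism between two models. An \emph{equivalence over} $Y$ is a
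$\mathrm{Perf}(Y)$-linear equivalence $\Phi\colon\db{X'}\to\db X$ of dg
categories. It is given by a kernel on the derived fibre product \cite{toen},
\cite{bfn}, and can be pulled back along any base change which is Tor-independent
of both models. Call $\Phi$ \emph{normalized} if $\Phi(\O_{X'})\cong\O_X$.

Fix a model $X$. A \emph{marked model} is a pair $(X',\Phi)$ with $\Phi$
normalized, taken up to isomorphism. Those with $X'=X$ form a group $G(X/Y)$. The
same terms are used over henselizations. A \emph{tilting object} is a generator $T$
of $\db X$ with $\Hom(T,T[k])=0$ for $k\ne0$.

\begin{lemma}\label{sheaf}
\begin{enumerate}
\item Let $Y=\Spec R$, and let $T'$, $T$ be tilting objects on models $X'$, $X$.
Equivalences over $Y$, together with an isomorphism $\Phi(T')\cong T$, correspond
bijectively to $R$-algebra isomorphisms $\End T'\to\End T$.
\item Marked models form a sheaf in the \'etale topology of $Y$. Over the smooth
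locus it has a single section. Its stalk at a geometric point is the set of marked
models over the strict henselization.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is derived Morita theory \cite{toen}, since both derived endomorphism
algebras are concentrated in degree zero.

The kernel of the identity is a sheaf, so it has no negative self-extensions, and
its endomorphism ring is $H^0(\O_Y)$. A choice of isomorphism $\Phi(\O)\cong\O$
therefore removes all automorphisms of $\Phi$, including higher ones, and any two
choices are isomorphic. Hence marked models glue. Over the smooth locus $X'=X=Y$,
and a linear functor is tensor product with $\Phi(\O)$. The statement on stalks
follows from (i): models, tilting objects and algebra isomorphisms are of finite
presentation, and tilting bundles exist locally on $Y$ by \cite[Theorem A]{vdb}
and Lemma~\ref{slice} below.
\end{proof}

The next statement shows that this agrees with the definition in the Introduction.

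\begin{proposition}\label{concrete}
Let $X\to Y$ be a projective model. A Fourier--Mukai autoequivalence $\Phi$ of
$\db X$ comes from $G(X/Y)$ if and only if it fixes $\O_X$ and its kernel on
$X\times X$ is supported on $X\times_YX$.
\end{proposition}

\begin{proof}
The conditions are clearly necessary. If they hold, $\Phi$ restricts to an
autoequivalence over each open subset of $Y$. Over the smooth locus its kernel is
supported on the diagonal and pushes forward to $\O$, so $\Phi$ is the identity
there. Let $T$ be a tilting bundle over an affine open set $\Spec R$. The complex
$\mathbf R\Hom(\Phi T,\Phi T)$ is self-dual over $R$ by Grothendieck duality, so
$\End\Phi T$ is Cohen--Macaulay and torsion-free. The ring isomorphism
$\End T\to\End\Phi T$ is generically $R$-linear, hence $R$-linear. By
Lemma~\ref{sheaf}, the restrictions of $\Phi$ come from equivalences over the base,
and these glue. The glued functor is $\Phi$, since normalized kernels on
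$X\times X$ glue uniquely for the same reason.
\end{proof}

\section{Crossing a wall}\label{sec:wall}

In this section and the next, $R$ is the strict henselization of a cDV variety at
a singular geometric point, not necessarily closed. It is the henselization at a
closed point of a variety over an algebraically closed field of characteristic
zero. There is a regular sequence $t=(t_1,\dots,t_d)$ such that $\bar R=R/(t)$ is
a du Val singularity, of type $\Gamma$ say. Let $f\colon X\to\Spec R$ be a model.

\begin{lemma}\label{slice}
The sequence $t$ is regular on $X$, and $\bar X=X\otimes_R\bar R$ is a normal
surface, crepant over $\bar R$. In particular the fibres of $f$ have dimension at
most one.
\end{lemma}

\begin{proof}
We use induction on $d$, allowing $X$ to be merely normal and Gorenstein. The
divisor $H=\{t_1=0\}$ is canonical, so $(\Spec R,H)$ is plt
\cite[Theorem 5.50]{km}. An exceptional divisor of $f$ lying over $H$ would have
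discrepancy at most $-1$ for this pair. So there is none, and $f^*H$ is the strict
transform of $H$. The pair $(X,f^*H)$ is plt, so $f^*H$ is normal
\cite[Proposition 5.51]{km}. It is Gorenstein and crepant over $H$ by adjunction.
\end{proof}

Thus $\bar X$ is obtained from the minimal resolution by contracting a set
$J\subset\Gamma$ of curves, and the closed fibre consists of rational curves
$\ell_i$, $i\notin J$. Line bundles on $X$ and on $\bar X$ are classified by their
degrees on these curves. Pulling back to the minimal resolution identifies
\[ N(X)=\Pic X\otimes\R \quad\text{with}\quad J^\perp\subset\h_\Gamma. \]
Let $\A(X)$ be the arrangement cut on $J^\perp$ by the root hyperplanes not
containing it, as in \cite{pinkham}, \cite{wemyss}. The ample cone $C$ is one of
its chambers.

We recall from \cite[Theorem B and Section 3.2]{vdb} the class $\V$ of globally
generated vector bundles $V$ on $X$ with $H^1(V^*)=0$. Its indecomposable members
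are $\O$ and bundles $M_i$ with $c_1(M_i)\cdot\ell_j=\delta_{ij}$. So a member of
$\V$ is determined by its rank and first Chern class. The bundle
\[ M=\O\oplus\bigoplus_iM_i \]
and its dual are tilting. For each of the two, the module of sections is maximal
Cohen--Macaulay and has the same endomorphism algebra as the bundle. (The
classification is stated in \cite{vdb} for complete rings. It holds over $R$,
since the $M_i$ are defined over $R$ and isomorphism can be tested after
completion.)

It follows that $c_1$ identifies $K_0(X)/\Z[\O]$ with $\Pic X$. A normalized
equivalence $\Phi$ therefore induces an isomorphism $\Phi_*\colon N(X')\to N(X)$.

\begin{lemma}\label{recover}
A marked model $(X',\Phi)$ is determined by the object $\Phi(M')$.
\end{lemma}

\begin{proof}
It suffices to treat the case $\Phi(M')\cong M$. Then $\Phi$ gives an isomorphism
of $R$-modules $H^0(M')\cong H^0(M)$, compatible with endomorphisms. As $M$ is
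globally generated with ample determinant, $X$ is the normalization of the main
component of the Grassmannian of quotients of $H^0(M)$ of rank
$\operatorname{rk}M$, and $M$ is the tautological quotient. The same holds for
$X'$. So $(X',M')=(X,M)$, with $\Phi$ acting as the identity on $\End M$. Now
apply Lemma~\ref{sheaf}(i).
\end{proof}

Write $T\ge U$ if $\Hom(T,U[k])=0$ for all $k>0$. The following construction uses
Koll\'ar's involution \cite{kollar} in the manner of \cite{vdb} and \cite{wemyss}.
It does not distinguish between small and divisorial contractions.

\begin{proposition}\label{wall}
For each curve $\ell_i$ there are a model $X^+$, a curve $\ell_i^+$ on it, and a
normalized equivalence $F\colon\db{X^+}\to\db X$ with the following properties.
\begin{enumerate}
\item $F(M^+)$ is obtained from $M$ by replacing $M_i$ with a different summand
$F(M_i^+)$, and $M\ge F(M^+)\ge M[1]$.
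\item $F_*$ is the restriction of an involution $w\in W_\Gamma$. It identifies
$\A(X^+)$ with $\A(X)$, and takes the ample cone of $X^+$ to the chamber adjacent
to $C$ along $\ell_i^\perp$.
\item Applied to $(X^+,\ell_i^+)$, the construction returns $X$ and the same $w$.
\item If the reduction of $X$ modulo $t_1,\dots,t_e$ is regular, then so is that
of $X^+$, and the construction commutes with this reduction.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g\colon X\to Z$ be the contraction defined by $\bigotimes_{j\ne i}\det M_j$,
and let $z=g(\ell_i)$. Globally generated sheaves have no $H^1$, so the formation
of $Z$ commutes with reduction modulo the $t_j$. Hence $R'=\O^h_{Z,z}$ has a du
Val section $R'/(t)$. It is therefore a double cover of a regular ring $P$
containing the $t_j$. Let $\iota$ be the covering involution.

The locus $\Sigma\subset Z$ over which $g$ is not an isomorphism meets the closed
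fibre only in $z$. So it is finite over $R$ and henselian local, and
$\Spec R'\to Z$ is an isomorphism over $\Sigma$. Moreover $\iota$ fixes $\Sigma$,
which lies in the singular locus. We can thus glue $Z\setminus\Sigma$ to the
$R'$-scheme $\iota^*X_{R'}$. The result is a regular algebraic space
$g^+\colon X^+\to Z$, with one curve $\ell_i^+$ over $z$. It is proper over the
henselian ring $R$ with one-dimensional closed fibre, hence projective.

Let $V$ be the nontrivial indecomposable member of $\V$ on $X_{R'}$, of rank $r$,
and let $V^+$ be the corresponding bundle on $X^+_{R'}$. The module $Q=H^0(V)$ is
free over $P$, and there is an exact sequence
\[ 0\to\iota^*Q\to R'\otimes_PQ\to Q\to0,\qquad R'\otimes_PQ\cong R'^{\,2r}. \]
The kernel $K$ of the resulting surjection $\O^{2r}\to V$ has $H^0(K)=\iota^*Q$
and $H^1(K)=0$. Its dual lies in $\V$ and has the rank and determinant of $V$, so
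$K\cong V^*$. Applying $\iota$ gives $H^0((V^+)^*)\cong H^0(V)$, and hence an
isomorphism of $R'$-algebras
\[ \End(\O\oplus V)\cong\End(\O\oplus(V^+)^*). \]
By Lemma~\ref{sheaf} this defines a normalized equivalence over $R'$, which glues
with the identity over $Z\setminus\Sigma$ to an equivalence
$\Theta\colon\db X\to\db{X^+}$ over $Z$. Set $F=\Theta^{-1}$.

(i) Each $M_j$ restricts to a member of $\V$ over $R'$. Indeed $R^1g_*M_j^*$ has
affine support, and its space of sections is a quotient of $H^1(M_j^*)=0$. For
$j\ne i$ the restriction has degree zero, so it is trivial and $M_j$ is pulled
back from $Z$. Then $\Theta(M_j)$ is the pullback of the same bundle to $X^+$. It
is an indecomposable member of $\V$ of degree zero on $\ell_i^+$, so these are the
bundles $M_j^+$, $j\ne i$. The restriction of $M_i$ is the sum of $V$ and a
trivial bundle. So $\Theta(M_i)$ is a vector bundle of degree $-1$ on $\ell_i^+$,
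and differs from $M_i^+$.

Now $H^1(\Theta(M)^*)=\Hom(M,\O[1])=0$, the bundle $M^+$ is globally generated,
and $H^2$ vanishes on all coherent sheaves. Therefore
$\Theta(M)\ge M^+\ge\Theta(M)[1]$, and we apply $F$.

(ii) Let $\Lambda$ be the root lattice spanned by the curves of the minimal
resolution which lie over $z$. Since $P/(t)$ is regular, $\iota$ acts as $-1$ on
the class group $\Lambda^*/\Lambda$ of $R'/(t)$. An isometry of an irreducible
$ADE$ lattice which acts trivially on the discriminant group lies in the Weyl
group. So $-\iota$ is the restriction of an involution $w\in W_\Gamma$ acting
trivially on $\Lambda^\perp$.

We have $N(X)=N_Z\oplus\R[\ell_i]$. Here $N_Z\subset\Lambda^\perp$ consists of the
classes pulled back from $Z$, and $[\ell_i]\in\Lambda\otimes\Q$ is the class of
$\ell_i$ as a $\Q$-Cartier divisor on $\bar X$. Likewise
$N(X^+)=N_Z\oplus\R[\ell_i^+]$, with $[\ell_i^+]=\iota[\ell_i]$. The map
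$\Theta_*$ is the identity on $N_Z$. The reduction of $\Theta$ modulo $t$ sends
perfect complexes supported on $\ell_i$ to perfect complexes supported on
$\ell_i^+$. Taking determinants gives $\Theta_*[\ell_i]=c[\ell_i^+]$ for some $c$.
By the proof of (i), $\Theta_*\omega\cdot\ell_i^+=-\omega\cdot\ell_i$ for all
$\omega$. As $[\ell_i]^2=[\ell_i^+]^2\ne0$, we get $c=-1$. Thus $\Theta_*$ and
$F_*$ are restrictions of $w$, which proves (ii).

Part (iii) holds because $\iota^2=1$. For (iv), the involution $\iota$ fixes the
$t_j$, so $X^+$ is \'etale locally isomorphic to $X$ compatibly with $t$. The
contraction, the bundle $V$ and the exact sequence above all commute with
reduction.
\end{proof}

\section{The local braid group}\label{sec:local}

The category $\db X$ is Krull--Schmidt, and we take tilting objects to have no
repeated summands. If $T$ is tilting, every object $U$ is represented by a minimal
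bounded complex $U_T^\bullet$ with terms in $\add T$. We have $T\ge U[b]$ if and
only if this complex lies in degrees $\le b$, and $U\ge T[a]$ if and only if it
lies in degrees $\ge-a$. In particular $\ge$ is a partial order on tilting
objects. We shall use the following observation repeatedly.

\begin{itemize}
\item[$(*)$] Suppose $U_T^\bullet$ lies in degrees $\ge-a$ and $V_T^\bullet$ lies
in degrees $\le b$. If $U_T^{-a}$ and $V_T^b$ have a common summand, then
$\Hom(U,V[a+b])\ne0$.
\end{itemize}
Indeed, the identity of that summand gives a chain map, whereas null-homotopic
maps between minimal complexes lie in the radical. The next lemma is a form of the
basic properties of mutation in \cite{ai}.

\begin{lemma}\label{mutation}
Let $T\ge V\ge T[1]$ be tilting objects, and let $T\to V^0\to V^1\to T[1]$ be the
triangle given by $T_V^\bullet$.
\begin{enumerate}
\item Each indecomposable summand of $V$ occurs in exactly one of $V^0$, $V^1$.
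\item Suppose $V^0\in\add P$ for a common summand $P$ of $T$ and $V$. If $T\ge U$,
then $V\ge U$ if and only if $U_T^0\in\add P$. Given $P$, each of $T$, $V$
determines the other.
\item The hypothesis of (ii) holds if $T$ and $V$ differ in exactly one summand
and $P$ is the sum of the others.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each summand occurs because $T$ generates, and none occurs in both terms by
$(*)$.

(ii) The triangle shows that $V\ge U$ if and only if $\Hom(V^0,U)\to\Hom(T,U)$ is
onto. Every map $T\to P$ extends to $V^0$, so this means that every map $T\to U$
factors through $\add P$. As $U_T^0\to U$ induces a projective cover of
$\Hom(T,U)$, the condition is $U_T^0\in\add P$.

If $V'$ also satisfies the hypothesis, taking $U=V$ and $U=V'$ gives
$V\ge V'\ge V$. Taking $U=V$ also gives $V_T^0\in\add P$. This is the same
hypothesis in the opposite category with $T$ and $V$ exchanged, so $V$ determines
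$T$ as well.

(iii) Otherwise $V^1\in\add P$ by (i). Then $V^1\to T[1]$ is zero and $T$ is a
summand of $V^0$, forcing $T=V$.
\end{proof}

Identify a marked model $(X',\Phi)$ with $T=\Phi(M')$, using Lemma~\ref{recover}.
The first Chern classes of the summands $Q\ne\O$ of $T$ span the cone $C(T)$,
which is the image of the ample cone of $X'$. Proposition~\ref{wall} gives a
marked model $\mu_QT$ across the wall opposite to $c_1(Q)$, which we call a
\emph{lower neighbour} of $T$. By Lemma~\ref{mutation} it does not depend on
choices, and for $T\ge U$,
\begin{equation}\label{crit}
\mu_QT\ge U\iff Q\text{ is not a summand of }U_T^0.
\end{equation}
By Proposition~\ref{wall}(iii) and Lemma~\ref{mutation}(ii), $T$ is also the lower
neighbour of exactly one marked model across each wall. So a gallery starting at
$C(T)$ lifts uniquely to a \emph{descending chain} of lower neighbours, and
inverse crossings lift uniquely too.

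\begin{theorem}\label{local}
Lifting from $M$ gives a bijection between the paths of $\A(X)$ starting at $C$
and the marked models. Direct paths correspond to the marked models $V$ with
$M\ge V\ge M[1]$.
\end{theorem}

\begin{proof}
In Steps 1--4, $T$ is any marked model, and we use the arrangement transported
from its underlying model.

\emph{Step 1: a descending chain from $T$ ends at some $V\ge T[1]$ if and only if
its gallery is minimal.} Suppose $T\ge V\ge T[1]$. By \eqref{crit} and
Lemma~\ref{mutation}(i), $\mu_QV\ge T[1]$ if and only if $Q$ occurs in $V^0$. This
says that $c_1(Q)$ has positive coefficient in $c_1(T)=c_1(V^0)-c_1(V^1)$. Since
$c_1(T)\in C(T)$, it means that the wall in question does not separate $C(V)$ from
$C(T)$. The claim follows by induction on the length.

\emph{Step 2: the polygon relations hold.} Write $T=P\oplus Q\oplus Q'$, with
$Q,Q'\ne\O$ indecomposable. Lift either minimal gallery around the face spanned by
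$P$, and let $V$ be the end of the chain. It contains $P$. Both walls of $C(V)$
through the face separate it from $C(T)$, so $V^0\in\add P$ by Step 1. By
Lemma~\ref{mutation}(ii) the two galleries give the same $V$. Thus lifting is well
defined on paths. The same lemma and \eqref{crit} also give
\begin{equation}\label{meet}
\mu_QT\ge U\ \text{ and }\ \mu_{Q'}T\ge U\ \Longrightarrow\ V\ge U.
\end{equation}

\emph{Step 3: any marked model $U$ is joined to $T$, and by a descending chain if
$T\ge U$.} Let $U_T^\bullet$ lie in degrees $[-a,b]$ with $a,b\ge0$, and suppose
$a>0$. Consider the descending chains from $T$ whose end $V$ satisfies $V\ge T[1]$
and $V\ge U[b]$. By Step 1 there is a longest one. For its end $V$, the complex
$U_V^\bullet$ lies in degrees $[-a,b]$, since $U\ge T[a]\ge V[a]$. Suppose $Q$ is
an indecomposable summand of $U_V^{-a}$. We have
\[ \Hom(U,\O[a])=\Hom(U,U[a+b])=\Hom(U,T[a+1])=0. \]
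By $(*)$, therefore, $Q\ne\O$, and $Q$ occurs in neither $U_V^b$ nor $T_V^1$. By
\eqref{crit} the chain extends to $\mu_QV$, a contradiction. So $U_V^\bullet$ lies
in degrees $[-a+1,b]$.

Repeating this, we reach $a=0$. If $b=0$ we have arrived at $U$. Otherwise we have
reached some $V$ with $U\ge V$, and the case $b=0$ gives a descending chain from
$U$ to $V$. This proves surjectivity and, with Step 1, the last assertion of the
theorem.

\emph{Step 4: two descending chains from $T$ to $U$ have the same length and
define the same path.} Use induction on the length $m$ of the first chain. The
case $m=0$ is clear, as chains are strictly decreasing. If the first steps agree,
apply the induction hypothesis. Otherwise they lead to $\mu_QT$ and $\mu_{Q'}T$.
Take $V$ as in Step 2. By \eqref{meet} and Step 3 there is a descending chain
$\delta$ from $V$ to $U$. By induction, the first chain may be replaced by one
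side of the polygon followed by $\delta$, and this has length $m$. Replace that
side by the other, which has the same length. The chain now starts with the same
step as the second one, and induction applies again.

\emph{Step 5: injectivity.} Let $\tau T$ be the end of the lift of the direct path
from $C(T)$ to $-C(T)$. If $V$ is a lower neighbour of $T$, a minimal gallery from
$C(V)$ to $-C(T)$ stays minimal when preceded by $C(T)$, and also when followed by
$-C(V)$. Hence $V\ge\tau T\ge\tau V$. So $\tau$ preserves the order, by Step 3,
and every neighbour of $T$, upper or lower, is $\ge\tau T$.

Let a path lift to a closed sequence of neighbours $M=T_0,T_1,\dots,T_m=M$. By
induction $T_j\ge\tau^jM\ge\tau^mM$. Let $\delta_j$ be the path defined by a
descending chain from $T_j$ to $\tau^mM$. By Step 4, the step from $T_j$ to
$T_{j+1}$ is $\delta_j$ followed by $\delta_{j+1}^{-1}$, and $\delta_0=\delta_m$.
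So the path is trivial.
\end{proof}

In particular the chambers of $\A(X)$ are the cones $C(T)$, so the arrangement is
independent of $t$.

\begin{proposition}\label{localize}
Let $R_z$ be the strict henselization of $R$ at a geometric point $z$. The
restriction $N(X)\to N(X_{R_z})$ sends chambers into chambers. The induced map on
paths corresponds to base change of marked models.
\end{proposition}

\begin{proof}
Ample classes on any model restrict to ample classes, which gives the first claim.
The base change of $M$ lies in $\V$, contains $\O$, and has ample determinant. So
it has the same indecomposable summands as the corresponding bundle over $R_z$,
and similarly for every model. If $V$ is a lower neighbour of $T$, flat base
change therefore gives $T_z\ge V_z\ge T_z[1]$. By Theorem~\ref{local}, $V_z$ is
reached from $T_z$ by the direct path. This is the image of the direct path from
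$C(T)$ to $C(V)$.
\end{proof}

It remains to decide which marked models are autoequivalences. Choose a geometric
generic point $\eta$ on each codimension two component of the singular locus of
$\Spec R$. Let $\Gamma_\eta$ be its du Val type, and $A_\eta$ the monodromy group,
that is the image of the Galois group in the diagram automorphisms. Put
\[ W_R=\prod_\eta W_{\Gamma_\eta}^{A_\eta}. \]
Since the fibres have dimension at most one, the prime exceptional divisors $D$
correspond to the orbits of nodes, and so to the Coxeter generators $r_D$ of
$W_R$. Let $E\subset N(X)$ be their span. The restriction
\[ \rho\colon N(X)\longrightarrow\bigoplus_\eta\h_{\Gamma_\eta}^{A_\eta} \]
sends $D$ to the sum of the simple roots in its orbit, so it is an isomorphism on
$E$. Let $W_R$ act on $N(X)=E\oplus\ker\rho$ through this isomorphism on $E$, and
trivially on $\ker\rho$.

\begin{proposition}\label{weyl}
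The model attached to a path depends only on its final chamber. The group $W_R$
preserves $\A(X)$ and acts freely on chambers, and Theorem~\ref{local} restricts
to an isomorphism
\[ B(\A(X),W_R)\cong G(X/\Spec R). \]
\end{proposition}

\begin{proof}
The loops at $C$ are generated by conjugates of double crossings of a wall. By
Proposition~\ref{wall}(iii) these give autoequivalences acting trivially on
$N(X)$. This proves the first claim.

An element $\Phi$ of $G(X/\Spec R)$ acts on marked models by composition,
preserving lower neighbours. So $\Phi_*$ preserves $\A(X)$, and the path of
$\Phi\Phi'$ is the path of $\Phi$ followed by the $\Phi_*$-translate of the path
of $\Phi'$. It therefore suffices to show that the maps $\Phi_*$ are exactly the
elements of $W_R$. Freeness on chambers then follows by applying $\rho$.

If $\dim R=2$, there is only one model and $\Phi_*\in W_\Gamma$ by
Proposition~\ref{wall}(ii). So the group is $B_\Gamma$.

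In general, the restrictions of $\Phi$ to the points $\eta$ are Galois invariant,
and so define an element $w\in W_R$ with $\rho\Phi_*=w\rho$. Since $\Phi$ is the
identity over the regular locus, $\Phi_*-1$ takes values in $E$. Hence $\Phi_*=w$.

Conversely, fix $D$. Take a general class $\omega_0$ such that $\rho(\omega_0)$
has degree zero on the curves of $D$ and positive degree on all the other curves.
By Proposition~\ref{localize}, $\omega_0$ lies in the interior of a wall of a
chamber $C_1$ with $\rho(C_1)$ ample. Let $(X_1,\Phi)$ correspond to the direct
path from $C$ to $C_1$. It is trivial at every $\eta$, so the contraction
$g\colon X_1\to Z$ of that wall contracts $D$.

The models $X_1$ and $X_1^+$ of $Z$ agree in codimension one, and both have
relative Picard number one. By the negativity lemma \cite[Lemma 3.39]{km}, $-D$ is
relatively ample on both. So both equal $\Proj_Z\bigoplus_mg_*\O(-mD)$, and the
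wall crossing $F$ is an autoequivalence of $X_1$. The element
$(\Phi F\Phi^{-1})_*$ of $W_R$ moves $C_1$ across the wall. Applying $\rho$ shows
that it is $r_D$.
\end{proof}

\section{Varieties with compound du Val singularities}\label{sec:global}

Let $Y$ be a cDV variety and $f\colon X\to Y$ a projective crepant resolution. For
a geometric point $y$ with strict henselization $R_y$, write $N_y$, $\A_y$, $C_y$,
$W_y$ for the objects constructed above, and put
\[ B_y=B(\A_y,W_y). \]
At smooth points this group is trivial. A specialization from $z$ to $y$ is a
$Y$-morphism $\Spec R_z\to\Spec R_y$; this includes Galois automorphisms. By
Propositions~\ref{localize} and~\ref{weyl}, the linear map $N_y\to N_z$ induces a
homomorphism $B_y\to B_z$. Define
\[ B(X/Y)=\varprojlim_yB_y, \]
the group of families of braids compatible with all specializations.

Let $\Delta$ be the disjoint union of the folded diagrams of the codimension two
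components of the singular locus of $Y$. Its nodes are the prime exceptional
divisors of $f$. Evaluating a family at the generic points of these components
gives a homomorphism
\[ \pi\colon B(X/Y)\longrightarrow\prod_\eta B_{\Gamma_\eta}^{A_\eta}=B_\Delta. \]
Say that $Y$ is \emph{uniform} if it is \'etale locally, or equivalently
analytically locally, the product of a du Val surface and a smooth variety.

\begin{theorem}\label{main}
Let $X\to Y$ be a projective crepant resolution of a cDV variety of any dimension.
\begin{enumerate}
\item There is a canonical isomorphism $B(X/Y)\cong G(X/Y)$, and this group acts
faithfully on $\db X$. The functors so obtained are exactly the Fourier--Mukai
autoequivalences which fix $\O_X$ and have kernel supported on $X\times_YX$.
\item The map $\pi\colon B(X/Y)\to B_\Delta$ is surjective. Its kernel consists of
the autoequivalences which are the identity away from a subset of $Y$ of
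codimension at least three.
\item If $Y$ is uniform, with any monodromy, then $\pi$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{sheaf} and Proposition~\ref{weyl}, normalized autoequivalences
form a sheaf with stalks $B_y$. This gives an injection $G(X/Y)\to B(X/Y)$.

To prove surjectivity we first show that, for any point $z$, the map
$B_{z'}\to B_z$ is injective for all $z'$ in a dense open subset of the closure of
$z$ and a suitable specialization. Choose one marked model for each chamber of
$\A_z$, including $X$ itself, and spread them out over an \'etale neighbourhood of
$z$. After shrinking, for each of these finitely many models, the components of
the fibre over $z$ specialize bijectively to those over any point $z'$ of its
closure. Restriction then identifies the ample cones of each model at $z'$ and at
$z$. So $N_{z'}\to N_z$ is an isomorphism of arrangements, and is bijective on
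paths.

Now let $(b_y)$ be a compatible family. Given $y$, choose an autoequivalence
$\Phi$ over an \'etale neighbourhood with $\Phi_y=b_y$. The set of points $z$ with
$\Phi_z=b_z$ is stable under generization. By the last paragraph it contains a
dense open subset of the closure of each of its points. So it is open. Thus $(b_y)$
is locally given by autoequivalences, and these glue.

Suppose that $\Phi\in G(X/Y)$ is isomorphic to the identity as a triangulated
functor. Over an affine neighbourhood of $y$ there is a bundle in $\V$ which
contains $\O$ and has ample determinant
\cite[Propositions 3.2.5 and 3.2.7]{vdb}. Extend it to a coherent sheaf on $X$.
Since $\Phi$ fixes this sheaf, $\Phi_y$ fixes $M$, and $\Phi_y$ is trivial by
Lemma~\ref{recover}. So the action is faithful. The last assertion is
Proposition~\ref{concrete}.

(ii) Every codimension two branch of the singular locus at $y$ lies over a global
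component, and its monodromy group is contained in the global one. So
$w\in W_\Delta$ determines elements $w_y\in W_y$. The maps $N_y\to N_z$ intertwine
$w_y$ and $w_z$: by Proposition~\ref{weyl}, $w_y$ is induced by a local
autoequivalence, whose restriction to $z$ has the same Weyl group elements in
codimension two. Let $b_y$ be the direct path from $C_y$ to $w_yC_y$. Direct paths
restrict to direct paths, so $(b_y)\in B(X/Y)$. For $w=r_D$, the image of this
family under $\pi$ is the corresponding Artin generator. Hence $\pi$ is onto.

The locus where an autoequivalence is not the identity is closed and lies in the
singular locus. It has codimension at least three exactly when the autoequivalence
lies in the kernel of $\pi$.

(iii) At a closed singular point $y$, the product of the minimal resolution with
the smooth factor is a model. Its arrangement is the root arrangement and its group
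$W_y$ is the full Weyl group. This group is transitive on chambers, so by
Proposition~\ref{weyl} there is no other model, and $B_y\to B_\eta$ is an
isomorphism. An element of $\ker\pi$ is therefore trivial at all closed points.
\end{proof}

\begin{remark}
On a surface, wall crossing is the spherical twist in $\O_{\ell_i}(-1)$ or its
inverse, according to convention; see \cite{haw}. So in the setting of
\cite{sz1}, part (iii) recovers the action constructed there. For uniform $A_{2m}$
with monodromy it gives a faithful action of $B_{C_m}$, as conjectured in
\cite[Remark 4.5]{sz1}. For a flopping contraction of a threefold, $\Delta$ is
empty and $B(X/Y)$ is the product of the local groups of \cite{dw1}, \cite{hiw}.
\end{remark}

\begin{example}\label{nonsplit}
The map $\pi$ need not split, already for threefolds. Let
\[ Y=\{z^2=y^3+x^4+x^2t^2\}\subset\mathbb A^4. \]
The singular locus is the $t$-axis. It is uniform of type $A_2$ away from the
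origin, and the section $t=0$ has an $E_6$ singularity. The blowup of the axis is
crepant and has one singular point, the origin of the chart
\[ (z_1-t)(z_1+t)=x(x+y_1^3),\qquad y=xy_1,\quad z=xz_1. \]
There are two exceptional divisors $\{x=0,\ z_1=\pm t\}$, so $\Delta=A_2$. Blowing
up one of them gives a small resolution $X$ of the remaining point.

On the section $t=0$, the substitution $z_1=xu$ gives $x(u^2-1)=y_1^3$, which has
two $A_2$ points. So $J$ is the subdiagram $A_2+A_2$ of $E_6$. The positive roots
restrict to the two remaining nodes as
\[ (1,0),\ (0,1),\ (1,1),\ (1,2),\ (1,3),\ (2,3), \]
apart from zero. Hence $\A_0$ consists of six lines in the reflection
representation of $W_0=S_3$. Three are the mirrors. The other three are permuted
by $S_3$, so they are the lines perpendicular to the mirrors.

The quotient of $\P^1$ minus these six points by $S_3$ is a sphere with two
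punctures and one orbifold point of order three. Therefore $B_0$ is a central
extension of $\Z*\Z/3$.

Consider a homomorphism from $B_{A_2}=\langle a,b\mid a^2=b^3\rangle$ to
$\Z*\Z/3$. If it kills $a^2$, then it kills $a$, as there is no $2$-torsion. If
not, its image centralizes a nontrivial element. In both cases the image is
cyclic. So every homomorphism $B_{A_2}\to B_0$ has abelian image. Since $Y$ is
uniform away from the origin, $B(X/Y)$ embeds in $B_0$. Thus $G(X/Y)$ maps onto
$B_{A_2}$ but contains no copy of it.
\end{example}

\section{Calabi--Yau manifolds and their deformations}\label{sec:cy}

Now let $X$ be a smooth projective variety of dimension $n\ge3$, with trivial
canonical bundle and $H^1(\O_X)=H^2(\O_X)=0$. Let $f\colon X\to Y$ be a birational
morphism onto a projective cDV variety.

The manifold $X$ has no vector fields, its deformations are unobstructed, and its
line bundles extend uniquely to every deformation. So it has a projective
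universal deformation $\X\to S$ over a smooth henselian germ $(S,0)$. Any smooth
proper algebraic space over $S$, with closed fibre identified with $X$, is the
pullback of $\X$ under a unique endomorphism of $S$. Statements about points
$s\in S$ refer to a sufficiently small representative of the germ.

For a prime exceptional divisor $D$, let $Z_D$ be a smooth projective model of the
variety parametrizing the connected components of the general fibres of
$D\to f(D)$. It has dimension $n-2$.

\begin{theorem}\label{deform}
The Weyl group $W_\Delta$ acts on $S$ on the right, with the following properties.
\begin{enumerate}
\item For every $b\in B(X/Y)$ with image $w\in W_\Delta$, there is a kernel on
$\X\times_Sw^*\X$ defining a family of equivalences
\[ \Psi_{b,s}\colon\db{X_{sw}}\stackrel\sim\longrightarrow\db{X_s}. \]
The functor $\Psi_{b,0}$ is the one in Theorem~\ref{main}, and
$\Psi_{bb',s}\cong\Psi_{b,s}\circ\Psi_{b',sw}$ as families.
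\item The fibres $X_s$ and $X_{sw}$ are birational.
\item The fixed locus of $r_D$ is smooth of codimension $h^{n-2,0}(Z_D)$.
\end{enumerate}
\end{theorem}

For $n=3$ the number in (iii) is the genus of the base curve, as in
\cite[Proposition 4.1]{sz1}.

\begin{proof}
Extend the pullback of an ample bundle on $Y$ to a line bundle $L$ on $\X$. We
have $H^1(X,L^m)=0$ for $m\ge0$, by Kawamata--Viehweg vanishing and the hypothesis
on $X$. So the sections of the powers of $L$ define a contraction $\X\to\Y$, where
$\Y$ is flat over $S$ with closed fibre $Y$. Then $\Y$ is cDV and $\X$ is a model
of it.

At a point $y$ of $Y$, choose the sequence $t$ for $\Y$ to begin with coordinates
on $S$. Then $\X$ and $X$ have the same surface section, and hence the same
arrangement. By Proposition~\ref{wall}(iv), the marked model of $\X$ attached to a
path restricts to the marked model of $X$ attached to the same path. By
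Theorem~\ref{local}, the sheaf of marked models of $\X$ therefore restricts on $Y$
to the sheaf of marked models of $X$.

On a scheme proper over a henselian local base, an \'etale sheaf of sets has the
same global sections as its restriction to the closed fibre
\cite[Expos\'e XII, Th\'eor\`eme 5.1]{sga}. So $(X,b)$ extends uniquely to a marked
model $(\X^b,\Psi_b)$ of $\X$.

The space $\X^b$ is smooth and proper over $S$ with closed fibre $X$. Hence
$\X^b=\varphi_b^*\X$ for a unique $\varphi_b\colon S\to S$. By uniqueness of the
extension $L$, this also identifies $\Y$ with $\varphi_b^*\Y$. The composite
$\Psi_b\circ\varphi_b^*\Psi_{b'}$ is then a marked model extending $bb'$. So it
equals $\Psi_{bb'}$, and $\varphi_{bb'}=\varphi_{b'}\circ\varphi_b$.

By Proposition~\ref{weyl}, the model $\X^b$ depends near $y$ only on the chamber
$w_yC_y$. Thus $\varphi_b$ depends only on $w$. As $B(X/Y)\to W_\Delta$ is onto,
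we obtain a right action of $W_\Delta$. The equivalence $\Psi_b$ is linear over
$S$, so it restricts to the fibres. This proves (i). Both $X_s$ and $X_{sw}$
resolve $Y_s$, which gives (ii).

For (iii), choose $b$ over $w=r_D$. The component $\mathrm{ch}_n$ of the relative
kernel gives a flat family of morphisms of Hodge structures
$\psi_s\colon H^n(X_{sw})\to H^n(X_s)$. We compute $\psi_0$.

The kernel of $\Psi_{b,0}$ is supported on $X\times_YX$, which has dimension $n$.
So $\psi_0$ is given by an $n$-cycle on this set. The $n$-dimensional components
are the diagonal, which has coefficient one, and components lying over the points
$\eta$, where they are products of two exceptional curves. By Riemann--Roch, the
cycle acts on divisor classes as $(\Psi_{b,0})_*$, also \'etale locally on $Y$.
This determines its coefficients, since the intersection matrix of the curves is
nondegenerate. The action is trivial at the points $\eta$ other than the generic
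point of $f(D)$, where it is
\[ r_D(\omega)=\omega+\sum_e(\omega\cdot e)\,e. \]
Here $e$ runs over the connected components of the fibre of $D$. Each is one curve
or a pair of meeting curves, and $e^2=-2$.

The closure in $Z_D\times X$ of the family of these components is a correspondence.
It gives maps $\alpha\colon H^{n-2}(Z_D)\to H^n(X)$ and
$\beta\colon H^n(X)\to H^{n-2}(Z_D)$, of Hodge types $(1,1)$ and $(-1,-1)$.
Comparing cycles, we find
\[ \psi_0=1+\alpha\beta. \]
The correspondence $\beta\alpha$ is $-2$ times the diagonal, plus cycles lying
over a proper closed subset of $f(D)$. The latter kill holomorphic top forms, so
$\beta\alpha=-2$ on $H^{n-2,0}(Z_D)$. It follows that $\psi_0$ is the identity on
$H^{n,0}$, and that $\psi_0-1$ has rank $h^{n-2,0}(Z_D)$ on $H^{n-1,1}$.

Finally, differentiate the relation $\psi_sH^{n,0}(X_{sw})=H^{n,0}(X_s)$ at $s=0$,
as in \cite[Theorem 2.1]{sz1}. This shows that the derivative of $w$ on
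$T_0S\cong H^{n-1,1}$ is inverse to $\psi_0$. The fixed locus of an involution is
smooth, with the invariant vectors as its tangent space, and (iii) follows.
\end{proof}

\section{Further symmetries?}\label{sec:more}

Theorem~\ref{main} does not describe the autoequivalences over $Y$ which move
$\O_X$. One expects a similar answer with affine arrangements in place of finite
ones, as in \cite{iu} for surfaces of type $A$. Affine arrangements should also
govern elliptic fibrations with degenerate Kodaira fibres, extending
\cite[Theorem 5.1]{sz1}. Neither statement is proved here: Steps 3 and 5 of
Theorem~\ref{local} both use that there are only finitely many hyperplanes. The
method also says nothing about contractions with fibres of dimension greater than
one.

\end{document}
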